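\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Flavor violation and soft CP breaking in warped geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If quark masses originate from fermion locations in a warped extra dimension, CP violation in kaon mixing pushes the Kaluza-Klein gluon to 20--30 TeV. We show that this bound can be relaxed without a flavor symmetry, alignment or degenerate locations. The Yukawa matrices are anarchic but real, and CP is broken softly by a generic mass term for one vector-like up quark. The CKM phase is of order one. We prove that the first row of the CKM matrix is nevertheless real in the basis where the down sector is real, up to a small and explicitly bounded angle. The tree-level contribution to $\epsilon_K$ falls by three orders of magnitude. Top loops restore a phase of a few percent. At leading logarithmic order the kaon bound is lowered by a factor of about four, to 6--8 TeV. The phases of the new contributions to $B_d$ and $B_s$ mixing are predicted.
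\end{abstract}

\section{Introduction}

A warped extra dimension \cite{RS} can account for the fermion mass pattern as well as for the weak scale. Bulk fermions with different locations overlap very differently with the Higgs field, even if all 5D Yukawa couplings are alike \cite{bulk}. Huber \cite{H} fixed the locations from the measured masses and mixings and computed the flavor violation caused by Kaluza-Klein (KK) gauge bosons. He found agreement with experiment for a KK scale of 10 TeV.

For generic couplings this conclusion no longer holds. KK gluons generate a left-right operator in kaon mixing, and $\epsilon_K$ requires them to be heavier than about 21 TeV \cite{CFW}; see also \cite{scans}. A recent update in the composite Higgs language gives 20--25 TeV \cite{GRRV}. The operator can be made smaller by a bulk Higgs or a deformed metric \cite{bulkH}. Generating the Yukawa couplings at several scales gains a factor of about two in the mass bound \cite{PP}. Larger gains have been obtained from flavor symmetries \cite{sym} or an enlarged color group \cite{BMN}.

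Another approach is to act on the phases, and it is the closest to ours. Redi and Weiler \cite{RW} proposed real anarchic Yukawa couplings in the composite sector. In a two-site model they found viable points at 3 TeV, provided that CP violation enters through the mixings of the third generation. This proviso is itself an assumption about flavor. With generic complex mixings the phenomenology need not improve \cite{RW}, and the CKM phase is suppressed by ratios of the mixings \cite{FNSV}.

In this paper we keep the real anarchic couplings of ref.~\cite{RW} and remove the proviso. CP is broken by the mass of a vector-like quark, in the form introduced by Nelson and Barr \cite{NB,BBP}. Related constructions in warped space have been used for the strong CP problem \cite{warpedCP}. Our new quark is of up type and couples to all three generations with arbitrary complex coefficients. The fermion geography then confines the CP violation to the charm-top system, where it produces a large CKM phase but is invisible to tree-level kaon amplitudes. This holds for the whole KK tower and does not depend on the metric or the Higgs profile. The gain therefore comes on top of those of refs.~\cite{bulkH}.

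Section 2 defines the model, and section 3 shows that it accounts for the quark masses and the CKM matrix. Section 4 contains the proof of the central inequality. In section 5 we apply it to meson mixing and compute the leading loop correction. Section 6 deals with non-renormalizable operators, and section 7 summarizes the results and their limits.

\section{Bulk fields and the source of CP violation}

We use the metric $ds^2=e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $|y|\le\pi R$, and define
\begin{equation}
L=\pi kR,\qquad z=e^{k|y|-L},\qquad T=ke^{-L}.
\end{equation}
The TeV-brane is at $z=1$. The first KK gluon has mass $M_{KK}\simeq2.45\,T$. A fermion zero mode with bulk mass $ck$ has probability density $f^2z^{-2c}$ in $z$ \cite{bulk}. The probability of finding it between $z$ and the TeV-brane is
\begin{equation}\label{P}
P_c(z)=f^2\,\frac{1-z^{1-2c}}{1-2c},\qquad f^2=\frac{1-2c}{1-e^{-(1-2c)L}} .
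\end{equation}
For $c>1/2$ the factor $f$ is exponentially small.

The KK gluon tower can be summed in closed form \cite{CFW,CGHNP}. We recall the argument. The gluon wave functions obey $-z(g_n'/z)'=(m_n/T)^2g_n$ with Neumann conditions, and are orthonormal with weight $1/(Lz)$. For $n\ge1$ the functions $Tg_n'/m_n$ are a complete orthonormal set with the same weight. Let $P_{ij}(z)$ be the matrix ${\rm diag}(P_{c_k})$ rotated to the mass basis. For $i\ne j$ it vanishes on both branes, so an integration by parts gives the flavor changing coupling $G^{(n)}_{ij}=g_s\int dz\,P_{ij}\,g_n'$. Parseval's identity then yields
\begin{equation}\label{sum}
\sum_{n\ge1}\frac{G^{(n)}_{ij}\tilde G^{(n)}_{ij}}{m_n^2}
=\frac{g_s^2L}{T^2}\int dz\,z\,P_{ij}\tilde P_{ij}
\end{equation}
for any two such currents. The integrals that occur are $\int dz\,zP_cP_{c'}=f^2f'^2K(c,c')$, where for $c+c'<2$ and large $L$
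\begin{equation}\label{K}
K(c,c')=\frac{3-c-c'}{2(3-2c)(3-2c')(2-c-c')},\qquad K(\tfrac12,\tfrac12)=\tfrac14 .
\end{equation}

To the three bulk generations $Q_i,u_i,d_i$ we add two fields with the gauge charges of $u_R$. One is a bulk fermion $U$ with a right-handed zero mode. The other is a left-handed Weyl fermion $\chi$ on the TeV-brane. Together they are vector-like, and localized anomalies are cancelled by a Chern-Simons term as usual.

We impose CP and a parity under which only $U$ and $\chi$ are odd. Both symmetries treat the three generations alike. The bulk mass matrices are real and can be diagonalized by real rotations. The Yukawa matrices $Y_u$ and $Y_d$ are real and otherwise arbitrary, and $U$ has no Yukawa coupling.

The two symmetries are broken softly on the TeV-brane. The only fermionic operators there of dimension below four are $\bar\chi U$ and $\bar\chi u_a$, and we allow all of them. In terms of the normalized zero modes,
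\begin{align}\label{L}
-{\cal L}={}&\bar Q\,y_d\,d\,H+\bar Q\,y_0\,u\,\tilde H
+\bar\chi\Big(\mu f_UU+\sum_{a=1}^3\xi_af_{ua}u_a\Big)+{\rm h.c.},\\
&y_d=F_QY_dF_d,\qquad y_0=F_QY_uF_u .\nonumber
\end{align}
Here $F_Q={\rm diag}(f_{Qi})$ and similarly for $F_u$, $F_d$, and $\langle H\rangle=v=174$ GeV. The Higgs field may lie on the TeV-brane or extend into the bulk. In the latter case real overlap factors are absorbed into $Y_{u,d}$.

We take $\mu$ real. The three complex masses $\xi_a$ are the only source of CP violation, and no relation between them is assumed. They and $\mu$ are of TeV size. For small $\xi/T$ the new quark has mass $m_\chi^2\simeq\mu^2f_U^2+\sum_a f_{ua}^2|\xi_a|^2$.

\section{Quark masses and mixings}

For $v=0$ the massless right-handed up quarks are easily found, including all KK mixing. Each left-handed KK singlet has only its own Dirac mass, so a massless state has no component along the right-handed KK modes. The mass term of $\chi$ imposes one linear condition on the four zero modes,
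\begin{equation}
U=-w^\dagger u,\qquad w_a=\frac{f_{ua}\xi_a^*}{\mu f_U}.
\end{equation}
The three remaining states have the kinetic matrix $1+ww^\dagger$. Their Yukawa matrix is therefore $y_u=y_0(1+ww^\dagger)^{-1/2}$, as in four dimensions \cite{BBP}. It is convenient to write this as
\begin{equation}\label{A}
A\equiv(y_uy_u^\dagger)^{-1}=A_0+xx^\dagger,\qquad
A_0=(y_0y_0^T)^{-1},\qquad
x=\frac{F_Q^{-1}(Y_u^T)^{-1}\xi^*}{\mu f_U}.
\end{equation}
The matrix $A_0$ is real.

We place two of the singlets, $u_2$ and $u_3$, near the TeV-brane, and $u_1$ and $U$ near the Planck-brane:
\begin{equation}\label{geo}
f_{u1}\ll f_c\ll f_{u2},f_{u3}\sim1,\qquad f_c\equiv\frac{\mu f_U}{|\xi|}.
\end{equation}
One complex combination of $u_2$ and $u_3$ pairs up with $\chi$, and the other becomes the right-handed top quark. The right-handed charm quark is mostly $U$. The hierarchies in (\ref{geo}) are the usual ones needed for $m_u\ll m_c\ll m_t$, and no two locations have to coincide.

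In either sector write $yy^\dagger=F_QBF_Q$, with $f_{Q1}\ll f_{Q2}\ll f_{Q3}$. To leading order in this hierarchy, the heaviest and lightest eigenvectors are proportional to $F_Q\tau$ and $F_Q^{-1}\nu$, where
\begin{equation}\label{flags}
\tau_i=\frac{B_{i3}}{B_{33}},\qquad \nu_i=\frac{(B^{-1})_{i1}}{(B^{-1})_{11}} .
\end{equation}
Their eigenvalues are $f_{Q3}^2B_{33}$ and $f_{Q1}^2/(B^{-1})_{11}$. Orthogonality gives the middle eigenvector, and the determinant gives its eigenvalue.

In the down sector $B=Y_dF_d^2Y_d^T$, so $\tau^d$ and $\nu^d$ are real. In the up sector
\[
B^{-1}=(Y_u^T)^{-1}\Big[F_u^{-2}+\frac{\xi^*\xi^T}{\mu^2f_U^2}\Big]Y_u^{-1}.
\]
In the limit (\ref{geo}) the bracket is largest along $(1,0,0)$ and smallest along $(0,\xi_3,-\xi_2)$. With $Y=Y_u$ we obtain
\begin{equation}\label{tau}
\nu^u_i=\frac{(Y^{-1})_{1i}}{(Y^{-1})_{11}},\qquad
\tau^u_i=\frac{Y_{i2}\xi_3-Y_{i3}\xi_2}{D},\qquad D=Y_{32}\xi_3-Y_{33}\xi_2 ,
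\end{equation}
and the masses
\begin{equation}\label{masses}
\begin{gathered}
\frac{m_u}{v}=\frac{f_{Q1}f_{u1}}{|(Y^{-1})_{11}|},\qquad
\frac{m_c}{v}=\frac{f_{Q2}\,\mu f_U\,|Y_{22}Y_{33}-Y_{23}Y_{32}|}{|D|},\\
\frac{m_t}{v}=\frac{f_{Q3}|D|}{\sqrt{|\xi_3/f_{u2}|^2+|\xi_2/f_{u3}|^2}} .
\end{gathered}
\end{equation}
The scalar products of the up and down eigenvectors are
\begin{equation}\label{ckm}
V_{us}=\frac{f_{Q1}}{f_{Q2}}(\nu_2^u-\nu_2^d),\qquad
V_{ub}=\frac{f_{Q1}}{f_{Q3}}\,\nu^u\!\cdot\tau^d,\qquad
V_{cb}=\frac{f_{Q2}}{f_{Q3}}(\tau_2^d-\tau_2^u).
\end{equation}

At this order $V_{us}$ and $V_{ub}$ are real, and the CKM angle is $\gamma=\arg(\tau_2^d-\tau_2^u)$ modulo $\pi$. Now $\tau_2^u$ is a M\"obius function of $\xi_3/\xi_2$ with real coefficients of order one. A generic relative phase of $\xi_2$ and $\xi_3$ thus gives a CKM phase of order one, with no suppression by ratios of the $f$'s. The ratio $\xi_3/\xi_2$ can be used to fit $|V_{cb}|$ and $\gamma$, and the locations to fit the other observables. In four dimensions an up-type Nelson-Barr quark is known to need a large mixing and a special relation to the Yukawa matrix \cite{VV}. Here the required structure comes from the locations.

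As an example we take
\begin{equation}\label{ex}
Y_u=3\begin{pmatrix}1&1&1\\-1&1&1\\1&1&-1\end{pmatrix},\qquad
Y_d=3\begin{pmatrix}1&1&-\frac23\\1&-1&\frac23\\1&1&1\end{pmatrix},\qquad
\frac{\xi_2}{\xi_3}=\frac{9+10i}{9-10i},
\end{equation}
with $\mu=|\xi_1|=|\xi_2|$ and an arbitrary phase of $\xi_1$. The wave function factors are
\begin{align}\label{exf}
f_Q&=0.3\,(0.00395,\ 0.0342,\ 1), & f_d&=0.0143\,(0.125,\ 0.36,\ 1),\nonumber\\
f_u&=\big(8.9\times10^{-4},\ \sqrt{4/5},\ \sqrt{4/3}\,\big), & f_U&=0.066 .
\end{align}
For $L=36$ they correspond to $c_Q\simeq(0.67,0.61,0.46)$, $c_d\simeq(0.66,0.63,0.60)$, $c_u\simeq(0.68,0.10,-0.17)$ and $c_U\simeq0.54$.

Eqs.~(\ref{flags}) and (\ref{tau}) give $\tau^d=(-0.455,0.483,1)$, $\nu_2^d=0.950$, $\nu^u=(1,-1,0)$ and $\tau_2^u=-10i/9$. Hence
\begin{equation}
|V_{us}|=0.225,\quad |V_{cb}|=0.041,\quad |V_{ub}|=0.0037,\quad \gamma=67^\circ .
\end{equation}
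The masses are $m_{u,d,s}=1.1,\ 2.2,\ 44$ MeV and $m_{c,b,t}=0.53,\ 2.4,\ 148$ GeV. All these values agree with the data at 1 TeV within the accuracy of the expansion, which is several percent.

\section{The first row of the CKM matrix}

The reality of $V_{us}$ and $V_{ub}$ is what will protect the kaon system. A small phase could be important there, so we now bound it without expanding in any hierarchy. We use only the form $A=A_0+xx^\dagger$, with $A_0$ real and positive definite, and work to leading order in $v$.

Let $e_u,e_c,e_t$ be the unit eigenvectors of $A$. They are the left-handed mass eigenstates, with eigenvalues $a_k=v^2/m_k^2$. Let $n$ be a real unit eigenvector of $A_0$ for its largest eigenvalue $a_0$, and define $\theta$ by $\cos\theta=|e_u^\dagger n|$. We also introduce
\begin{equation}
\rho=\frac{m_u}{m_c}\simeq0.0021,\qquad r=\sqrt{a_0/a_u}\le1 .
\end{equation}
Thus $r$ is the factor by which the mixing $\xi$ lowers the up quark mass. We assume $r>\rho$, that is $a_0>a_c$.

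If $r=1$, then $n^TAn\ge a_0=a_u$, which forces $\theta=0$. Suppose now that $r<1$, so that $a_0$ is not an eigenvalue of $A$. The eigenvalue equation of $A_0$ reads
\[
(A-a_0)\,n=x\,(x^\dagger n).
\]
It follows that $x^\dagger n\neq0$, that $n\propto(A-a_0)^{-1}x$, and that $x^\dagger(A-a_0)^{-1}x=1$. With $p_k=|e_k^\dagger x|^2$ the last relation is
\begin{equation}
\frac{p_u}{a_u-a_0}=1+\sum_{k=c,t}\frac{p_k}{a_0-a_k},
\qquad\text{so that}\qquad p_u\ge a_u-a_0 .
\end{equation}
Positivity of $A_0=A-xx^\dagger$ means $\sum_kp_k/a_k<1$. Since $a_t<a_c$, this gives
\begin{equation}
\frac{p_c+p_t}{a_c}<1-\frac{p_u}{a_u}\le r^2 .
\end{equation}
Inserting both inequalities into the components of $n$, we find
\[
\tan^2\theta=\frac{(a_u-a_0)^2}{p_u}\sum_{k=c,t}\frac{p_k}{(a_0-a_k)^2}
\le\frac{(a_u-a_0)\,a_c\,r^2}{(a_0-a_c)^2},
\]
or
\begin{equation}\label{main}
\tan\theta\le\rho\;\frac{r\sqrt{1-r^2}}{r^2-\rho^2}\,.
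\end{equation}
This is our central result. Unless the mixing with $\chi$ is itself the reason why the up quark is light, the left-handed up quark is a real vector up to an angle of order $m_u/m_c$.

The locations (\ref{geo}) suppress the angle further. We have
\[
a_0\ge e_u^\dagger A_0e_u\ge a_u-|x|^2,\qquad
a_u\ge(A_0)_{11}\ge\frac{(Y_u^{-1})_{11}^2}{f_{Q1}^2f_{u1}^2},\qquad
|x|\le\frac{\|Y_u^{-1}\|}{f_{Q1}f_c},
\]
where $\|\cdot\|$ is the operator norm. Together these give
\begin{equation}\label{r}
\sqrt{1-r^2}\le\frac{f_{u1}}{f_c}\,\frac{\|Y_u^{-1}\|}{|(Y_u^{-1})_{11}|}\,.
\end{equation}
For anarchic $Y_u$ the last factor is of order one, while $f_{u1}/f_c\sim m_u/(m_c|V_{us}|)\approx0.01$.

We now translate this into CKM phases. The matrix $y_d$ is real, and we choose its eigenvectors real. For a suitable phase of $e_u$ we have $e_u=n\cos\theta+e'\sin\theta$ with a unit vector $e'$. The vector with components ${\rm Im}\,V_{uj}$ then has length at most $\sin\theta$. By the Cauchy-Schwarz inequality,
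\begin{equation}\label{row}
|{\rm Im}(V_{ui}^*V_{uj})|\le\sin\theta\,\sqrt{|V_{ui}|^2+|V_{uj}|^2}.
\end{equation}
In particular, the phase $\varphi$ of $V_{ud}^*V_{us}$, defined modulo $\pi$, obeys
\begin{equation}\label{phi}
|\sin\varphi|\le\frac{\sin\theta}{|V_{ud}V_{us}|}=4.6\,\sin\theta .
\end{equation}

In the example (\ref{ex}) the last factor in (\ref{r}) equals 2, and $f_{u1}/f_c=0.023$. This gives $\theta\le10^{-4}$ and $|\varphi|<5\times10^{-4}$, whatever the phase of $\xi_1$. Even if one assumes only $r\ge1/2$, eq.~(\ref{main}) gives $|\varphi|<0.02$.

The metric, the Higgs profile and the size of the Yukawa couplings did not enter eqs.~(\ref{main}) and (\ref{phi}). Real brane kinetic terms do not affect them either, since they only change $y_0$, $y_d$ and $w$.

\section{Flavor violation}

\subsection{Tree-level amplitudes}

The masses $\xi_a$ involve only quarks of charge $2/3$. The mass matrix of the full tower of down-type quarks is therefore real, and so are its eigenvectors and the flavor matrices of all neutral currents. A tree diagram with four external down-type quarks is either a contact vertex or the exchange of one neutral boson. All such amplitudes are real in the basis of section 4. This covers every KK gluon, photon and Z boson, as well as Higgs, radion and graviton exchange.

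The observable $\epsilon_K$ measures the phase of a $\Delta S=2$ coefficient $C$ relative to $(V_{ud}^*V_{us})^2$. The imaginary part on which limits are quoted is thus
\begin{equation}\label{ImC}
|{\rm Im}\,C|=|C|\,|\sin2\varphi|\lesssim10^{-3}|C| .
\end{equation}
This holds for every real $Y_d$ and for all locations of the down-type singlets. The flavor changing couplings keep their full anarchic size, but they no longer violate CP.

The same reasoning applies to the $s\to d$ couplings of the Z boson and the KK gauge bosons. Their tree-level contributions to $\epsilon'/\epsilon$ and to the $K_L\to\pi^0\nu\bar\nu$ amplitude are suppressed by $\varphi$.

\subsection{Meson mass splittings and CP violation}

The most important operators are $(\bar d_L\gamma^\mu s_L)^2$ and $(\bar d_Rs_L)(\bar d_Ls_R)$. The Fierz rearrangement of ref.~\cite{CFW} and eq.~(\ref{sum}) give their coefficients as
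\begin{equation}\label{C}
C_1=\frac{g_s^2L}{6T^2}\int dz\,z\,(P^Q_{12})^2,\qquad
C_4=-\frac{g_s^2L}{T^2}\int dz\,z\,P^Q_{12}P^d_{12}.
\end{equation}
Here $P^Q$ and $P^d$ refer to the doublets and the down-type singlets. The other mesons are treated in the same way.

To compare with earlier work we make the customary estimate in which all flavor coefficients of order one are set to unity. Off-diagonal entries are then proportional to $f_if_j$, the masses are $m_i=vY_*f_{Qi}f_{di}$, and we use $K=1/4$. As in ref.~\cite{CFW} we take $g_s^2L=36$, $Y_*=3$ and $f_{Q3}=0.3$. This gives
\begin{equation}\label{unit}
|C_4|=\frac{54}{M_{KK}^2}\,\frac{m_im_j}{Y_*^2v^2},\qquad
|C_1|=\frac{9f_{Q3}^4\vartheta^2}{M_{KK}^2},
\end{equation}
with $\vartheta=|V_{us}V_{cb}^2|$, $|V_{us}V_{cb}|$ and $|V_{cb}|$ for $K$, $B_d$ and $B_s$ mesons. We use $m_d=2.3$ MeV, $m_s=46$ MeV and the other masses of section 3. The limits $|C|<1/\Lambda^2$ at 1 TeV are taken from table 1 of ref.~\cite{PP}.

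\begin{table}[t]\centering
\begin{tabular}{|l|c|c|c|}\hline
 & $\Lambda$ [TeV] & generic phases & this model\\ \hline
$\epsilon_K$, ${\rm Im}\,C_4$, tree level & $2.0\times10^5$ & 29 & $<1$\\
$\epsilon_K$, ${\rm Im}\,C_4$, with top loops & $2.0\times10^5$ & 29 & 6--8\\
$\epsilon_K$, ${\rm Im}\,C_1$ & $1.7\times10^4$ & 1.8 & $<1$\\
$\Delta m_K$, ${\rm Re}\,C_4$ & $1.2\times10^4$ & 1.7 & 1.7\\
$D$, ${\rm Im}\,C_4$ & $9.5\times10^3$ & 3.2 & 3.2\\
$B_d$, $C_1$ and $C_4$ & 950 and 2300 & 2.4 & 2.4\\
$B_s$, $C_1$ and $C_4$ & 240 and 590 & 2.8 & 2.8\\ \hline
\end{tabular}
\caption{Lower bounds on $M_{KK}$ in TeV from the estimate (\ref{unit}). For $B$ mesons the stronger of the limits on the real and imaginary parts is used. The second row is derived in section 5.3.}
\label{t1}
\end{table}

The results are collected in table \ref{t1}. With the older limit $\Lambda=1.6\times10^5$ TeV, the first entry would be 23 TeV, in agreement with ref.~\cite{CFW}. In our model the tree-level bound from meson mixing is about 3 TeV, and it no longer comes from kaons.

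The charm system is not protected. Its entry scales with the limit used, and charm data have improved since ref.~\cite{PP}. For $\Lambda$ above about $2\times10^4$ TeV it becomes comparable to the kaon bound that we derive next.

\subsection{Top loops}

Below $m_\chi$ the top Yukawa coupling carries the CKM phase, and loops feed it into $C_4$. This effect is much larger than (\ref{ImC}). Above $m_\chi$ the running is real, up to terms of order $m_\chi^2/T^2$.

Let $X$ and $X_u$ be the flavor matrices that multiply the doublet and up-singlet octet currents in their products with $\bar d_R\gamma^\mu T^as_R$. The flavor dependent top Yukawa terms in the renormalization group equations are \cite{JMT}
\begin{align}
16\pi^2\frac{dX}{d\ln Q}&\supset\tfrac12\{y_uy_u^\dagger,X\}-y_uX_uy_u^\dagger,\nonumber\\
16\pi^2\frac{dy_d}{d\ln Q}&\supset-\tfrac32\,y_uy_u^\dagger y_d ,
\end{align}
where $Q$ is the renormalization scale. A flavor universal current drops out of the first equation, as it must. We define
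\[
\Pi_{ij}=V_{ti}^*V_{tj},\qquad \delta_t=\frac{y_t^2}{16\pi^2}\ln\frac{m_\chi}{m_t},
\]
and let $P_t(z)$ be the probability (\ref{P}) for the right-handed top quark.

Running down to $m_t$, the first equation adds $\delta_t[\Pi P_t-\frac12\{\Pi,P^Q\}]$ to $P^Q$. The second multiplies $y_d$ by $1+\frac32\delta_t\Pi$. This changes the mass basis \cite{AK}, adding $-\frac32\delta_t\Pi_{3j}\,b_L$ to the light states $j=1,2$. The total change is
\begin{equation}\label{loop}
\delta P^Q_{12}=\delta_t\Big[\Pi_{12}P_t-2\big(\Pi_{13}P^Q_{32}+P^Q_{13}\Pi_{32}\big)\Big].
\end{equation}
The omitted terms, including the changes in $P^d_{12}$ and $\varphi$, are smaller by $|V_{cb}|^2$ or $f_c^2$. Inserting (\ref{loop}) into (\ref{C}) gives the leading logarithm of the KK gluon contribution to ${\rm Im}\,C_4$.

Since the first row of $V$ is real, the imaginary parts are fixed by the Jarlskog invariant $J=3.1\times10^{-5}$:
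\begin{equation}
|{\rm Im}\,\Pi_{ij}|=\frac{J}{|V_{ui}V_{uj}|}
=1.4\times10^{-4},\quad 8.6\times10^{-3},\quad 3.7\times10^{-2}
\end{equation}
for $ij=12,\ 13,\ 32$. The unit estimate has $|P^Q_{ij}|=\vartheta P_{c_{Q3}}$, with the three values of $\vartheta$ given below eq.~(\ref{unit}). Relative to that estimate of $|C_4|$ we obtain
\begin{equation}\label{eta}
\frac{{\rm Im}\,C_4}{|C_4|}=\delta_t\,(\pm0.36\,{\cal R}\pm1.8\pm1.8),\qquad
{\cal R}=\frac{f_t^2K(c_t,\frac12)}{f_{Q3}^2K(\frac12,\frac12)} .
\end{equation}

For a top singlet with $c_t=0$ and $f_t=1$ we have ${\cal R}=6.2$. For $m_\chi=2$ TeV and $y_t^2=0.75$ we have $\delta_t=0.012$. The ratio (\ref{eta}) is then 0.04 if the three terms are added in quadrature, and 0.07 if they all have the same sign. The bound on $M_{KK}$ scales with the square root of this ratio:
\begin{equation}\label{bound}
M_{KK}\gtrsim29\ {\rm TeV}\quad\longrightarrow\quad M_{KK}\gtrsim6\text{--}8\ {\rm TeV}.
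\end{equation}

The gain by a factor of about four does not depend on $g_s^2L$ or on the size of $Y_d$, which cancel in (\ref{eta}). For instance, the smaller bulk coupling considered in ref.~\cite{CFW} halves both sides of (\ref{bound}).

We have not computed the non-logarithmic terms, nor the mixing of right-handed Z couplings into kaon mixing \cite{BBCJ}. By power counting they are comparable to the individual terms in (\ref{eta}). If they doubled the larger value of the ratio, the bound would be 11 TeV. Box diagrams containing $\chi$ change the standard model value of $\epsilon_K$ at order $(m_t^2/m_\chi^2)\ln(m_\chi^2/m_t^2)$, which is a few percent.

\subsection{$B$ mesons and leptons}

The tree-level contributions to $B_q$ mixing are also real in the basis of section 4. By eq.~(\ref{row}) they have the phase of $(V_{uq}^*V_{ub})^2$, up to a sign and an error of a few degrees. The standard model amplitude has the phase of $(V_{tq}^*V_{tb})^2$. Therefore
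\begin{equation}\label{B}
\frac{M_{12}^d}{M_{12}^{d,\rm SM}}=1+h_d\,e^{2i\alpha},\qquad
\frac{M_{12}^s}{M_{12}^{s,\rm SM}}=1+h_s\,e^{-2i(\gamma-\beta_s)},
\end{equation}
with real $h_d$ and $h_s$. Here $\alpha$, $\gamma$ and $\beta_s$ are the usual CKM angles. These phases do not depend on the 5D parameters, whereas in the generic model they are arbitrary.

Since $\alpha\simeq90^\circ$, the correction shows up in $\Delta m_d$ and hardly in the $B_d$ mixing phase. In the $B_s$ system the two shifts are correlated,
\[
\delta\phi_s=-\tan2(\gamma-\beta_s)\,\frac{\delta\Delta m_s}{\Delta m_s}\simeq1.2\,\frac{\delta\Delta m_s}{\Delta m_s}.
\]
A deviation with a different phase would rule out the mechanism.

The charged lepton couplings are real, and $\xi$ can reach them only through a quark loop. The one-loop electron dipole moment, which sets the strongest bound on generic anarchic models \cite{GRRV}, is absent. CP conserving processes such as $\mu\to e\gamma$ and muon-electron conversion are not suppressed. For them the analyses of refs.~\cite{H,BMR} apply, with real Yukawa matrices.

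\section{Non-renormalizable operators and rare processes}

Four-quark operators at the cutoff respect CP. They are covered by eq.~(\ref{ImC}), even if they are as large as KK gluon exchange. This is an advantage over mechanisms that cancel one particular diagram.

Complex corrections to the down sector need two insertions of $\xi$ and a loop with two up-type Yukawa couplings. We estimate them by power counting. If the Higgs field extends over a distance of order $1/k$, the one-loop corrections of this type to the Yukawa and kinetic terms are finite. Their relative size is
\begin{equation}\label{uv}
\frac{Y_u^2}{16\pi^2}\,\frac{m_\chi^2}{T^2},
\end{equation}
which is about 0.03 for $Y_u=3$, $m_\chi=2$ TeV and $M_{KK}=7$ TeV. This is somewhat below (\ref{eta}). The same estimate applies to the induced Yukawa coupling of $U$.

For a Higgs field strictly on the brane, the correction to $Y_d$ diverges linearly, and (\ref{uv}) is multiplied by $\Lambda_5/T$. With a cutoff $\Lambda_5\approx4T$ it stays near five percent if $Y_u\lesssim2$ or $M_{KK}\gtrsim10$ TeV.

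The soft terms could also arise from the vev of brane scalars $S$ that are odd under the parity. The operator $S\bar Q\tilde HU/\Lambda_5$ then contributes to $\varphi$ at order $\langle S\rangle/\Lambda_5$. This ratio should not exceed a few percent.

Dipole operators from loops without $\xi$ are real. This removes the terms cubic in $Y_d$ from the down quark electric dipole moment and from the chromomagnetic contribution to $\epsilon'/\epsilon$. Complex loops with the top quark or $\chi$ remain, and we have not evaluated them. We do not claim a solution of the strong CP problem, since loop corrections to $\bar\theta$ are not under control. Proton decay must be forbidden by a further symmetry, as in ref.~\cite{H}.

\section{Conclusions}

We have shown that the kaon bound on the warped standard model can be strongly relaxed by symmetries that do not distinguish the three generations. The Yukawa matrices stay anarchic, and the mass hierarchies still come from the fermion locations. The new ingredient is a vector-like up quark whose soft mass term is the only source of CP violation.

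The CKM phase is naturally large, while the left-handed up quark is real to the accuracy (\ref{main}). As a result, the tree-level contribution to $\epsilon_K$ of the entire KK tower is reduced by about $10^{-3}$. This part of the analysis is exact in the flavor hierarchies and holds for all real down-type couplings. At tree level, meson mixing then allows a KK scale near 3 TeV with the limits used here. This is the scale reached in ref.~\cite{RW}, but now without an assumption about which generation violates CP.

The remaining kaon bound is set by top loops. Their leading logarithm gives 6--8 TeV in place of 29 TeV. These numbers have the usual uncertainties of anarchic estimates, and they omit threshold terms of comparable size. On this estimate, the 10 TeV scale of ref.~\cite{H} is again compatible with kaon mixing.

Electroweak precision bounds and CP conserving lepton flavor violation are not relaxed, and the neutron dipole moment needs a separate calculation. The mechanism can be tested through the phases (\ref{B}), through CP violation in charm mixing, and by a search for the vector-like quark.

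\end{document}
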